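# Bundle graphs and superreflexivity: a short proof by random reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swift proved that the powers of any nontrivial finitely branching bundle graph are test spaces for superreflexivity. We give a short proof. It needs no coding of vertices, no auxiliary graph parameter, and no case analysis on the heights of a pair of vertices. It also proves more: every finitely branching bundle graph embeds into every non-superreflexive Banach space with distortion at most $96+\varepsilon$. The previous bound depended on the graph.

## 1. Results and previous work

A *graded series-parallel graph* has two terminals, its bottom and its top. Their distance is its *height*. It is built from single edges of positive length by two operations.

- **Series composition:** identify the top of one graph with the bottom of another.
- **Parallel composition:** take graphs of equal height, called *branches*, identify their bottoms, and identify their tops.

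The vertex set $V(G)$ carries the shortest-path metric $d$. Two vertices are *comparable* if they lie on a common bottom-to-top geodesic.

A *$\kappa$-branching bundle graph* is the special case in which edges have length $1$ and each parallel composition uses $\kappa$ copies of one graph. It is *nontrivial* if two distinct vertices have the same distance from the bottom. Put $G^{\oslash1}=G$, and obtain $G^{\oslash(k+1)}$ by replacing each edge of $G^{\oslash k}$ with an upright copy of $G$. These are again bundle graphs. All Banach spaces are real.

**Theorem 1** (Swift [S, Theorem 6.7]). *Let $G$ be a nontrivial finitely branching bundle graph. A Banach space $X$ is superreflexive if and only if the graphs $G^{\oslash k}$, $k\ge1$, do not embed into $X$ with uniformly bounded distortion.*

### Previous work

Bourgain [Bo] proved the analogous theorem for binary trees. Johnson and Schechtman [JS] proved it for binary diamond and Laakso graphs. Ostrovskii and Randrianantoanina [OR] embedded diamond and Laakso graphs of any finite branching with distortion $8+\varepsilon$, using equal-signs-additive (ESA) bases.

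Swift extended their method to bundle graphs. He codes the graph by a sequence $W$, proves the distortion bound $2^{2p_W+1}$ for a parameter $p_W$, and then studies $p_W$ under $\oslash$-products. This is the only proof of Theorem 1 that I know. Bate and Wald [BW, §11] still use a bound depending on such a parameter. Numbering and constants quoted from [S] refer to its October 2017 version.

### What is new

**Theorem 2.** *Let $G$ be a finite graded series-parallel graph, and let $E$ be a Banach space with an ESA basis. There is a map $\psi:V(G)\to E$ such that*
$$\tfrac1{96}\,d(u,v)\le\|\psi(u)-\psi(v)\|\le d(u,v),$$
*with equality on the right for comparable vertices.*

Since the constant is absolute, no analysis of $\oslash$-products is needed for the embedding. Theorem 2 also settles the graded case of Johnson and Schechtman's question whether series-parallel graphs embed uniformly into every non-superreflexive space (see [OR, §1]). We make no claim about the ungraded case.

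Sections 2 and 3 contain the whole proof of both theorems. Section 4 recovers Swift's constants $2^{2p_W+1}$ and $8$ from the same lemmas. An appendix treats his results on countable branching.

The use of ESA bases, with one block for each outcome of independent left/right choices, comes from [OR] and [S]. The new step is to attach those choices to *dyadic intervals of heights*, regardless of how the graph was built. We also use two standard devices: components of height slabs, as in [KPR], and the one-third trick of dyadic harmonic analysis.

### Classical facts used

A basis $(e_i)$ is *ESA* if the norm of a finite sum $\sum a_ie_i$ is unchanged when two adjacent coefficients with $a_ia_{i+1}\ge0$ are merged into their sum. We use the following linear results, as does [S].

- **(F1)** For an ESA basis, inserting or deleting zero coefficients preserves the norm, and merging any two adjacent coefficients does not increase it [BS2, Lemma 1].
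- **(F2)** For every nonreflexive space, some space with an ESA basis is finitely representable in it ([BS1]; see [OR, Theorem 2.3]). By transitivity, the same holds for every non-superreflexive space.
- **(F3)** Every superreflexive space has an equivalent uniformly convex norm [E].

## 2. Proof of Theorem 2

Scale $G$ to have height $1$, and regard its edges as line segments. Let $h:G\to[0,1]$ be the distance from the bottom. It increases at unit speed along each edge, and every point lies on an ascending path from bottom to top. Write $x\preceq y$ if an ascending path leads from $x$ to $y$. In that case $d(x,y)=h(y)-h(x)$.

For an open interval $I=(a,b)$ and $m\in[a,b]$, put
$$\Lambda_I(m)=\min(m-a,\ b-m).$$
Say that $I$ *separates* two points of $G$ if they lie in different connected components of $h^{-1}(I)$. The *span* of a parallel composition used to build $G$ is the open interval between the heights of its terminals.

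**Lemma 1.** *Let $u,v$ be incomparable vertices with $h(u)\le h(v)$, and let $m=(h(u)+h(v))/2$. There are points $x\succeq u$ and $y\preceq v$ of height $m$, and a span $B$ separating $x$ and $y$, such that $d(u,v)\le2\Lambda_B(m)$.*

*Proof.* Take a smallest piece in the construction of $G$ that contains $u$ and $v$. As they are incomparable, it is a parallel composition, and they are nonterminal vertices of different branches. Let $B=(a,b)$ be its span.

Move up from $u$ and down from $v$ to height $m$ to obtain $x$ and $y$. A branch meets the rest of $G$ only at heights $a$ and $b$, so $B$ separates $x$ and $y$. The routes from $u$ to $v$ through the two terminals have lengths $2(m-a)$ and $2(b-m)$. ∎

### Random reflections

Let $\mathcal D$ be a finite family of open subintervals of $(0,1)$, any two of which are nested or disjoint. Say that $\mathcal D$ has *order $p$* if, for each $I\in\mathcal D$, at most $p$ members $J\subseteq I$ contain the midpoint of $I$. Dyadic families have order $1$, and Theorems 1 and 2 need only this case.

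For each $I\in\mathcal D$ and each component of $h^{-1}(I)$, toss an independent fair coin. Define a random set $S(x)\subseteq[0,1]$ for each $x\in G$ as follows.

> Start with $[0,h(x)]$. Go through the intervals $I\in\mathcal D$ containing $h(x)$, from smallest to largest. If the coin of the component of $h^{-1}(I)$ containing $x$ shows heads, reflect $I$ about its midpoint, leaving the rest of $[0,1]$ fixed.

Each $S(x)$ is a finite union of intervals. Writing $|\cdot|$ for Lebesgue measure, put
$$\Delta(x,y)=\max_{0\le t\le1}\Big(|S(y)\cap[0,t]|-|S(x)\cap[0,t]|\Big).$$

**Lemma 2.**

(a) *We have $|S(x)|=h(x)$, and $S(x)\subseteq S(y)$ whenever $x\preceq y$.*

(b) *If $I\in\mathcal D$ separates two points $x,y$ of the same height $m$, then $\Delta(x,y)\ge\Lambda_I(m)$ with probability at least $4^{-p}$.*

*Proof.* (a) Fix an ascending path $\gamma$ from bottom to top. For each $I\in\mathcal D$, it meets exactly one component of $h^{-1}(I)$, and so it selects one coin. Let $\pi$ be the composition of all reflections whose selected coins show heads, with shorter intervals first. Then
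$$S(x)=\pi\big([0,h(x)]\big)\qquad\text{for every }x\in\gamma.$$
Indeed, if $h(x)\notin I$, then $[0,h(x)]$ contains $I$ or misses it. Earlier reflections map $I$ onto itself, so this is still true at the turn of $I$, and reflecting $I$ changes nothing. Since $\pi$ is a measure-preserving bijection, (a) follows.

(b) We may assume that $I$ is the largest member of $\mathcal D$ separating $x$ and $y$, since enlarging $I$ does not decrease $\Lambda_I(m)$. Then $x$ and $y$ use the same coins for all larger intervals. Condition on those coins. The resulting common map $\sigma$ acts on $I$ as an isometry, and $S(x)$ and $S(y)$ agree outside the interval $\sigma(I)$.

With probability at least $4^{-(p-1)}$, neither point reflects an interval $J\subsetneq I$ containing the midpoint of $I$. (For $p=1$ there is no such $J$.) Then all earlier reflections preserve the two halves of $I$. So, just before the turn of $I$, both sets have the same measure in each half as $[0,m]$ has: say $\alpha$ on the left and $\beta$ on the right. Note that $\alpha-\beta=\Lambda_I(m)$.

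The points $x$ and $y$ use different coins for $I$. With probability $1/4$, these coins put measure $\alpha$ of $S(y)$ and measure $\beta$ of $S(x)$ in the left half of $\sigma(I)$. Take $t$ to be the midpoint of $\sigma(I)$. ∎

### From random sets to vectors

**Lemma 3.** *Let $S(v)\subseteq[0,1]$, $v\in V(G)$, be random finite unions of intervals satisfying Lemma 2(a), defined on a finite uniform probability space. There is a $1$-Lipschitz map $\psi:V(G)\to E$, isometric on comparable pairs, such that*
$$\|\psi(u)-\psi(v)\|\ge\tau\,\mathbb P\big(\Delta(u,v)\ge\tau\big)\qquad\text{for all }u,v\text{ and all }\tau>0.$$

*Proof.* List the outcomes as $S_0,\dots,S_{N-1}$. Put $z_j=e_{2j-1}-e_{2j}$ and $\phi(k)=\|z_1+\dots+z_k\|$. By (F1), every sum of $k$ distinct vectors $z_j$ has norm $\phi(k)$. Averaging over the $k$-subsets of $\{1,\dots,N\}$ gives
$$\phi(k)\ge\frac kN\,\phi(N).\tag{1}$$

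Lay the outcomes side by side in a step function $g_v$ on $[0,2N)$:
$$g_v(2j+t)=\mathbf 1_{S_j(v)}(t),\qquad g_v(2j+1+t)=-h(v)\qquad(0\le t<1).$$
For a partition $Q=\{0=t_0<\dots<t_l=2N\}$, let
$$T_Q\,g=\sum_{i=1}^l\Big(\int_{t_{i-1}}^{t_i}g\Big)e_i.$$
Fix a partition $P$ containing all discontinuities of all the $g_v$, and set $\psi(v)=T_P\,g_v/\phi(N)$.

Let $g=g_v-g_u$. For every partition $Q$, the ESA property and (F1) give
$$\|T_P\,g\|=\|T_{P\cup Q}\,g\|\ge\|T_Q\,g\|,\tag{2}$$
with equality if $g$ does not change sign within any interval of $Q$.

If $u\preceq v$, take $Q=\{0,1,\dots,2N\}$. Equality holds in (2), and $T_Q\,g=d(u,v)(z_1+\dots+z_N)$. Thus $\psi$ is isometric on comparable pairs. These include all edges, so $\psi$ is $1$-Lipschitz.

For arbitrary $u,v$, the continuous function $F(t)=\int_0^tg$ vanishes at even integers. Suppose that $\Delta(u,v)\ge\tau$ for exactly $k\ge1$ outcomes. Then $F$ takes the value $\tau$ in $k$ of the intervals $(2j,2j+2)$. Choose $Q$ so that the successive values of $F$ on it are $0,\tau,0,\dots,\tau,0$, with $k$ peaks. Then $T_Q\,g=\tau(z_1+\dots+z_k)$. By (1) and (2), $\|\psi(u)-\psi(v)\|\ge\tau k/N$. ∎

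### Choosing the intervals

Let $d_0$ be the least distance between distinct vertices. For $j=0,1,2$, let $\mathcal D_j$ consist of those shifted dyadic intervals
$$\tfrac j3+\big(k2^{-n},(k+1)2^{-n}\big),\qquad k\in\mathbb Z,\ n\ge0,$$
which lie in $(0,1)$ and have length greater than $3d_0/8$. Each $\mathcal D_j$ is finite and has order $1$.

Toss the coins of all three families, choose $j$ uniformly and independently, and use the sets $S(x)$ given by $\mathcal D_j$. Let $\psi$ be the map from Lemma 3. Only the lower bound for incomparable $u,v$ remains.

Take $m,x,y,B$ from Lemma 1 and write $d=d(u,v)$. Then $d\le 1$ and $(m-d/2,m+d/2)\subseteq B$. Since $S(u)\subseteq S(x)$ and $S(y)\subseteq S(v)$,
$$\Delta(u,v)\ge\Delta(x,y).\tag{3}$$

Choose $\ell=2^{-n}$ with $3d/8<\ell\le3d/4$. As $2^n$ is prime to $3$, the numbers $j/3+k\ell$ run through all multiples of $\ell/3$. Hence some shifted dyadic interval $I$ of length $\ell$ has $m$ in its closed middle third. It satisfies
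$$\Lambda_I(m)\ge\ell/3>d/8,\qquad I\subseteq(m-2\ell/3,\ m+2\ell/3)\subseteq B.$$
So $I$ belongs to one of the three families and separates $x$ and $y$. By (3) and Lemma 2(b), $\Delta(u,v)\ge d/8$ with probability at least $\frac13\cdot\frac14$. Lemma 3 gives $\|\psi(u)-\psi(v)\|\ge d/96$. ∎

## 3. Proof of Theorem 1

If $X$ is not superreflexive, Theorem 2 and (F2) embed every $G^{\oslash k}$ into $X$ with distortion at most $96+\varepsilon$.

The converse is the standard self-improvement argument of [JS]. By (F3), assume that $X$ is uniformly convex. Let $n$ be the height of $G$. Let $G_0$ be a unit edge, and let $G_j$ be $G^{\oslash j}$ with edges of length $n^{-j}$. Then $V(G_j)\subseteq V(G_{j+1})$ isometrically.

Suppose that $f:V(G_k)\to X$ satisfies
$$d(u,v)/K\le\|f(u)-f(v)\|\le d(u,v).$$
Let $L_j\in[1/K,1]$ be its Lipschitz constant on $V(G_j)$.

If vectors $\xi_1,\dots,\xi_n$ in the unit ball have mean $\xi$ with $\|\xi\|>1-\delta$, then $\|\xi_i+\xi_{i'}\|>2-n\delta$ for $i\ne i'$. By uniform convexity, we can choose $\delta=\delta(X,n,K)\in(0,1)$ so that this forces $\|\xi_i-\xi\|<1/(2nK)$ for all $i$.

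For $j<k$, the constant $L_j$ is attained on an edge of $G_j$. The copy of $G$ replacing that edge contains distinct vertices $u,v$ of equal height. Take a bottom-to-top geodesic of this copy through each of them. Along either path, the $n$ increments of $f$, divided by $L_{j+1}n^{-j-1}$, lie in the unit ball. Both lists have the same mean, whose norm is $L_j/L_{j+1}$.

If this norm exceeded $1-\delta$, summing the increments up to $u$ and $v$ would give
$$\|f(u)-f(v)\|<2n\cdot\frac1{2nK}\cdot L_{j+1}n^{-j-1}\le\frac{d(u,v)}K,$$
a contradiction. Thus $L_j\le(1-\delta)L_{j+1}$ for all $j<k$, and $1/K\le L_0\le(1-\delta)^k$. No fixed $K$ works for all $k$. ∎

## 4. Recovering Swift's constants

Let $G$ be a finitely branching bundle graph. Ignore parallel compositions of single edges, which do not affect the metric. The branches of each parallel composition are identical, so any two spans are nested or disjoint.

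Let $\mathcal D$ be the family of spans, and suppose that it has order $p$. Apply (3), Lemma 2(b) with $I=B$, and Lemma 3 with $\tau=d(u,v)/2$. This proves **Theorem 2 with $2^{2p+1}$ in place of $96$.**

**The constant 8.** The base diamond, Laakso and parasol graphs each have one span, whose midpoint is the height of a vertex. In their powers, a span properly inside another therefore lies in one half of it. So $p=1$ and the distortion is at most $8$, as in [S, Corollary 6.6].

**The constant $2^{2p_W+1}$.** Return to unit edges, and let $H$ be the height. Swift's code is $W=(w_r)_{r=0}^H$, where $w_r$ counts the parallel compositions containing a given vertex of height $r$ as a nonterminal vertex.

For $i\ge1$, let $x(r,i)\le r\le y(r,i)$ be the nearest integers at which $w<i$. Put $x(r,0)=0$ and $y(r,0)=H$. Then $p_W$ is the least $p\ge1$ such that, for all $r$ and $i$, with $c=(x(r,i)+y(r,i))/2$,
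$$r\ge c\ \Rightarrow\ x(r,i+p)\ge c,\qquad r\le c\ \Rightarrow\ y(r,i+p)\le c.$$

The spans at nesting level $i\ge1$ are the nonempty intervals $(x(r,i),y(r,i))$, and distinct spans of one level are disjoint. The displayed condition shows that no span of level $i+p_W$ or higher contains the midpoint of a span of level $i$. So the spans have order $p_W$, which gives [S, Theorem 5.4].

**Remark.** Avoiding products also avoids a gap. The inequality $p_{W''}\le\max(p_W,p_{W'})$ for a product, stated as Lemma 6.4 in the October 2017 version of [S], can fail. The code $W=(0,1,1,0)$ has $p_W=2$. Its $\oslash$-square has code $(0,2,2,1,2,2,1,2,2,0)$. There $x(5,2)=3<9/2$, so the parameter is at least $3$. The proof above covers this graph like any other.

## Appendix. Countable branching

Swift's two embeddings of countably branching bundle graphs also follow quickly from Lemma 1, whose proof does not use finite branching. They are not needed above, and the constructions are not new. For incomparable $u,v$, let $B=(a,b)$ and $m$ be as in the proof of that lemma.

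**Distortion 2 in $L_1$.** We use random cuts in the manner of [GNRS, CJLV]. Recursively define a random set $U$ of vertices that contains the top but not the bottom.

- For an edge, take its top.
- For a series composition, choose one part with probability proportional to its height. Take its random set and all vertices above that part.
- For a parallel composition, take the union of independent random sets of the branches.

By induction, $U$ is upward closed and $\mathbb P(v\in U)=h(v)/H$, where $H$ is the height. Thus $\psi(v)=H\mathbf 1_{\{v\in U\}}\in L_1$ is isometric on comparable pairs, and hence $1$-Lipschitz.

Neither composition changes the $\psi$-distances within a constituent. For incomparable $u,v$, we may therefore compute in the smallest piece containing both. Put $\alpha=(h(u)-a)/|B|$, $\beta=(h(v)-a)/|B|$ and $\mu=(\alpha+\beta)/2$. Independence gives
$$\|\psi(u)-\psi(v)\|_1=|B|(\alpha+\beta-2\alpha\beta)\ge2|B|\mu(1-\mu)\ge\Lambda_B(m)\ge\tfrac12d(u,v).$$

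**Good $\ell_\infty$-trees.** A $(C,D)$-good $\ell_\infty$-tree of height $n=\max W$ consists of unit vectors $y_A$, $A\in\mathbb N^{\le n}$. We use two of its defining properties. Along each branch, $\|\sum_ic_iy_{A|i}\|\le C\max_i|c_i|$. Also, the vectors form a basic sequence with constant at most $D$, starting with $y_\emptyset$.

Let $B_1\supseteq\dots\supseteq B_w$ be the spans of the parallel compositions in which $v$ is nonterminal, and let $A$ list the labels of the branches containing $v$. Swift's map is
$$\psi(v)=h(v)y_\emptyset+\sum_{i=1}^w\Lambda_{B_i}(h(v))\,y_{A|i}.$$
Across an edge, the coefficients change by at most $1$, and only along one branch of the tree. So $\psi$ is $C$-Lipschitz.

Put $\rho=\|\psi(u)-\psi(v)\|$. The coefficient of $y_\emptyset$ gives $|h(u)-h(v)|\le D\rho$, and every other coefficient has modulus at most $2D\rho$. For incomparable $u,v$ it follows that
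$$d(u,v)\le2\Lambda_B(m)\le\Lambda_B(h(u))+\Lambda_B(h(v))+|h(u)-h(v)|\le5D\rho.$$
Since $5D\le3D(1+D)$, this gives [S, Theorem 3.2].

Swift's characterization of asymptotic uniform convexifiability [S, Theorem 6.9] then follows, as in his paper, from two results of [B+]. First, a reflexive space with an unconditional asymptotic structure that is not asymptotically uniformly convexifiable contains $(1+\varepsilon,1+\varepsilon)$-good $\ell_\infty$-trees of every height. Second, the powers of a nontrivial $\aleph_0$-branching bundle graph do not embed with uniformly bounded distortion into an asymptotically uniformly convexifiable space.
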